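\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the averaged operator of a random elliptic equation: a short proof of the Kim--Lemm theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a divergence-form difference operator on $\Z^d$, $d\geq 3$, whose coefficients are i.i.d.\ and close to $1$. Sharpening a theorem of Bourgain, Kim and Lemm showed that the coefficient kernel of $(\E [L^{-1}])^{-1}$ decays with exponent $-3d+\eps$. We give a short proof of their theorem, with the same dependence on all parameters. It conjugates the perturbation series by one explicit weight on the Hoeffding decomposition and applies Schur's test once. The same weight answers a question of Kim and Lemm about sums over irreducible paths.
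\end{abstract}

\section{Introduction}

Averaging makes the Green's function of a random elliptic operator more regular. Conlon--Naddaf \cite{CN} and Delmotte--Deuschel \cite{DD} showed that the first and second derivatives of the average decay as they do for the Laplacian. Following a note of Sigal \cite{Sigal}, Bourgain \cite{B} studied the operator whose Green's function is this average. For weak i.i.d.\ disorder on $\Z^d$, he found that it is a divergence-form operator with a nonlocal coefficient, whose kernel decays with exponent $-2d+\eps$. Kim--Lemm \cite{KL} improved the exponent to $-3d+\eps$. Consequences for stochastic homogenization are drawn in \cite{DGL}.

The proofs in \cite{B,KL} write each term of a perturbation series as an oscillatory sum over paths. They sort the paths by their long steps and self-intersections, bound each class by Calder\'on--Zygmund theory, and make the classes disjoint by means of Steinhaus variables and the Markov brothers' inequality.

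Later work has replaced the last of these steps. Duerinckx--Lemm--Pagano \cite{DLP} use Malliavin calculus for Gaussian coefficients and note that Glauber calculus would serve in the i.i.d.\ case. Conlon--Dabkowski \cite{CD} use a covariance formula to obtain a weaker decay at any ellipticity contrast. Most recently, Bhagwati--Lemm \cite{BL} reached the sharp exponent $-3d$ at small contrast. They combine a finer decomposition of the paths with Glauber calculus, repeated inclusion--exclusion, $\ell^p$ bounds and an average over translations.

Here we prove the theorem of Kim and Lemm without decomposing any path sum, and without $\ell^p$ theory or stochastic calculus. The argument takes place in one Hilbert space, and the bound for the $n$-th term of the series is the $n$-th power of one operator norm.

The rest of this section states the results and explains the idea. Section \ref{sec:pre} derives the perturbation series and records some classical facts. Section \ref{sec:proof} proves the Kim--Lemm theorem. Section \ref{sec:irr}, which is not needed for that proof, treats irreducible paths.

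\medskip
\textbf{Notations.} We write $\nabla_ju(x)=u(x+e_j)-u(x)$ and $\nabla=(\nabla_1,\ldots,\nabla_d)^T$. The adjoint is $\nabla^*$, and $-\Delta=\nabla^*\nabla$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector or the operator norm of a matrix, and $\br{x}=1+|x|$. An operator and its kernel share a name, as do a function and multiplication by it. Constants $C$ depend only on $d$.

\subsection{Statement of the main result}

Let $d\geq3$ and $0<\delta<1$. Let $\{\sigma(x)\}_{x\in\Z^d}$ be real i.i.d.\ random variables on a probability space $\Omega$, with $|\sigma(x)|\leq1$. Set
\[
L_\omega:=\nabla^*(1+\delta\sigma(\cdot,\omega))\nabla,\qquad
\mathcal L:=\big(\E[L_\omega^{-1}]\big)^{-1}.
\]
The inverses are explained in Section \ref{sec:series}. The following is \cite[Theorem 1.1]{KL}.

\begin{thm}[Kim--Lemm]\label{thm:main}
There are constants $c_d,C_d>0$, depending only on $d$, such that for $0<\eps<1$ and $0<\delta<c_d\eps$,
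\begin{equation}\label{eq:rep}
\mathcal L=(1+\delta\E\sigma)(-\Delta)+\nabla^*\bK^\delta\nabla,
\end{equation}
where $\bK^\delta=(K^\delta_{i,j})_{1\leq i,j\leq d}$ is a convolution operator with
\begin{equation}\label{eq:main}
|\bK^\delta(0)|\leq C_d\delta^2,\qquad
|\bK^\delta(x)|\leq C_d\delta^4\br{x}^{-3d+\eps}\quad\text{for }x\neq0.
\end{equation}
Moreover, each Fourier transform $\widehat{K^\delta_{i,j}}$ belongs to $C^{2d-1,1-\eps}(\T^d)$.
\end{thm}

\begin{rmk}
Our argument does not give the endpoint $\eps=0$ of \cite{BL}. The proof there draws on stationarity to obtain decay, whereas we use stationarity only to see that $\bK^\delta$ is a convolution.
\end{rmk}

\subsection{Outline of the argument}

Put $\bK=\nabla(-\Delta)^{-1}\nabla^*$, $P=\E$ and $P^\perp=I-P$. The operator $\bK^\delta$ is a power series in $\delta$ whose coefficients are, up to sign,
\begin{equation}\label{eq:Tn}
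\bT_n:=P\sigma(\bK P^\perp\sigma)^nP.
\end{equation}
The Hoeffding decomposition splits a random field into components labeled by a site $z$ and a finite set $S\subset\Z^d$, which lists the variables on which the component depends. The factor $\sigma$ keeps $z$ fixed, and can only add $z$ to $S$ or remove it. The factor $\bK P^\perp$ moves $z$, keeps $S$ fixed, and vanishes if $S=\emptyset$.

Given a bounded function $h:\Z^d\to\R$, we attach to the component $(z,S)$ the weight $e^{F_S(z)}$, where
\begin{equation}\label{eq:F}
F_S(z):=2\max_{S\cup\{z\}}h+2\min_{S\cup\{z\}}h-h(z).
\end{equation}
The factor $\sigma$ does not change $F$. For $S\neq\emptyset$, moving $z$ changes $F$ by no more than it changes $h$. Yet $F_\emptyset=3h$. Hence we can conjugate $\bT_n$ by $e^{3h}$ while paying, at each factor $\bK$, only for a weight that varies like $e^h$. A power weight centered at two points $x,y$ captures the decay $|x-y|^{-d+\eps/3}$ of $\bK$, and its cube gives the theorem.

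To see where \eqref{eq:F} comes from, let $h$ be the indicator of a set $D$. Then $F_S(z)$ is $0$ if $S\cup\{z\}$ lies outside $D$, and $3$ if it lies inside. If it meets both sides, the value is $1$ for $z\in D$ and $2$ for $z\notin D$. So $F$ counts the three crossings (in, out, and in again) needed to bring everything into $D$ without emptying $S$ on the way.

These three crossings appear at the level of paths in \cite[Lemma 2.2]{BL}, and counting crossings of a surface is an old way to obtain decay of irreducible kernels in field theory \cite{Spencer}. Conjugation by a weight is the method of Combes--Thomas \cite{CT}. Orthogonal expansions in the coefficients were used in homogenization by Conlon--Naddaf \cite{CN2}, and our treatment of power weights follows Stein \cite{Stein}. The ingredient that is new, as far as we know, is the weight \eqref{eq:F}.

\subsection{A related question and its answer}

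A path $(x_0,\ldots,x_n)$ in $\Z^d$ is called \emph{irreducible} if $\{x_0,\ldots,x_j\}$ meets $\{x_{j+1},\ldots,x_n\}$ for every $0\leq j<n$. For scalar kernels $K^1,\ldots,K^n$ and fixed endpoints $x_0\neq x_n$, let
\[
T^n_U(x_0,x_n):=\sum_{\substack{x_1,\ldots,x_{n-1}:\\ (x_0,\ldots,x_n)\text{ irreducible}}}K^1(x_0,x_1)\cdots K^n(x_{n-1},x_n).
\]
When each $K^j$ is a singular integral operator composed with a bounded function, Kim and Lemm bound this sum by $C^{n\log n}\eps^{3-n}\br{x_0-x_n}^{-3d+\eps}$. They ask whether $C^{n\log n}$ can be lowered to $C^n$ \cite[Section 1.3]{KL}. The weight \eqref{eq:F} shows that it can.

\begin{thm}\label{thm:irr}
Let $n\geq3$, and suppose that each of $K^1,\ldots,K^n$ satisfies
\begin{equation}\label{eq:hyp}
\|K\|_{\ell^2\to\ell^2}\leq A,\qquad |K(z,z')|\leq A\br{z-z'}^{-d}\quad\text{for all }z,z'\in\Z^d.
\end{equation}
Then, for $0<\eps<1$ and $x_0\neq x_n$,
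\[
|T^n_U(x_0,x_n)|\leq\eps^3\Big(\frac{CA}{\eps}\Big)^n\br{x_0-x_n}^{-3d+\eps}.
\]
\end{thm}

\section{Preliminaries}\label{sec:pre}

Everything in this section is standard. Since only the law of $\sigma$ matters, we take $\Omega=[-1,1]^{\Z^d}$ with the product measure $\mu^{\otimes\Z^d}$, where $\mu$ is the law of $\sigma(0)$. We abbreviate $\ell^2=\ell^2(\Z^d;\C^d)$ and work in $\hi:=\ell^2\otimes L^2(\Omega)$. There $P=\E$ is an orthogonal projection, whose range we identify with $\ell^2$.

\subsection{Invertibility and the perturbation series}\label{sec:series}

Let $H^1$ be the completion of the finitely supported functions on $\Z^d$ in the norm $\|\nabla u\|_{\ell^2}$, and let $H^{-1}$ be its dual. These are the spaces $(-\Delta)^{\mp1/2}\ell^2(\Z^d)$ used in \cite{KL}. As quadratic forms, $(1-\delta)(-\Delta)\leq L_\omega\leq(1+\delta)(-\Delta)$. By Lax--Milgram, $L_\omega:H^1\to H^{-1}$ is invertible, and
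\[
(1+\delta)^{-1}(-\Delta)^{-1}\leq L_\omega^{-1}\leq(1-\delta)^{-1}(-\Delta)^{-1}.
\]
The Neumann series shows that $L_\omega^{-1}f$ is measurable in $\omega$. The displayed bounds survive averaging, so $\E[L_\omega^{-1}]:H^{-1}\to H^1$ is invertible too. This defines $\mathcal L$.

The operator $\bK=\nabla(-\Delta)^{-1}\nabla^*$ is an orthogonal projection on $\ell^2$. Its convolution kernel has entries $\nabla_i\nabla_j^*G_0$, where $G_0$ is the Green's function of $-\Delta$. By \cite[Theorem 4.3.1]{LL}, there is a constant $a_d$ with $G_0(z)=a_d|z|^{2-d}+O(|z|^{-d})$ as $|z|\to\infty$. Therefore
\begin{equation}\label{eq:K}
\|\bK\|\leq1,\qquad|\bK(z)|\leq C\br{z}^{-d}.
\end{equation}

On $\hi$, the operator $\bK$ acts in the lattice variable and commutes with $P$. We regard $\bT_n$ from \eqref{eq:Tn} as an operator on $\ell^2$; it has norm at most $1$. It is a convolution, because the simultaneous shifts of $z$ and $\omega$ commute with $\sigma$, $\bK$ and $P$. The next lemma goes back to \cite{CN,Sigal,B}.

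\begin{lm}\label{lm:series}
For $0<\delta<1$, the representation \eqref{eq:rep} holds with
\begin{equation}\label{eq:series}
\bK^\delta=\delta\sum_{n\geq1}(-\delta)^n\bT_n.
\end{equation}
\end{lm}

\begin{proof}
Let $f\in H^{-1}$ and $v=\nabla L_\omega^{-1}f\in\hi$, so that $\nabla^*(1+\delta\sigma)v=f$ and $Pv=\nabla\mathcal L^{-1}f$. Applying $\nabla(-\Delta)^{-1}$ to the equation gives $v+\delta\bK\sigma v=\nabla(-\Delta)^{-1}f$. The right side is deterministic, so $P^\perp v=-\delta\bK P^\perp\sigma v$. Hence
\[
v=(I+\delta\bK P^\perp\sigma)^{-1}Pv=\sum_{n\geq0}(-\delta)^n(\bK P^\perp\sigma)^nPv.
\]
Inserting this into the averaged equation $f=\nabla^*(Pv+\delta P\sigma v)$ yields
$f=\nabla^*(1+\delta\E\sigma+\bK^\delta)\nabla\mathcal L^{-1}f$, which is \eqref{eq:rep}.
\end{proof}

\subsection{Two classical tools}\label{sec:tools}

\textbf{The Hoeffding decomposition} \cite{H}. Choose a finite or countable orthonormal basis $\varphi_0=1,\varphi_1,\ldots$ of $L^2(\mu)$. The products $\prod_z\varphi_{k_z}(\sigma(z))$ with finitely many $k_z\neq0$ form an orthonormal basis of $L^2(\Omega)$. For a finite set $S\subset\Z^d$, let $V_S$ be the closed span of those products for which $\{z:k_z\neq0\}=S$. Then
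\[
\hi=\bigoplus_S\ \ell^2\otimes V_S
\]
is an orthogonal sum, and $P$ is the projection onto the summand $S=\emptyset$. Multiplication by $\sigma(z)$ alters only the factor at $z$ of each product. Thus
\begin{equation}\label{eq:local}
V_S\oplus V_{S\cup\{z\}}\ \text{ is invariant under }\sigma(z)\text{ whenever }z\notin S.
\end{equation}

\textbf{Schur's test.} Let $M\geq0$ be a symmetric kernel on $\Z^d$. If some function $p>0$ satisfies $\sum_{z'}M(z,z')p(z')\leq\lambda p(z)$ for all $z$, then every matrix kernel bounded pointwise by $M$ has norm at most $\lambda$ on $\ell^2$.

\section{Proof of the main result}\label{sec:proof}

\subsection{The key estimate}

As in \cite{KL}, the theorem follows from a bound on the individual terms of \eqref{eq:series}.

\begin{prop}[Key estimate]\label{prop:key}
There is $C_0\geq1$, depending only on $d$, such that for all $n\geq1$, $0<\eps<1$ and $x\neq y$,
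\[
|\bT_n(x-y)|\leq2\eps^3\Big(\frac{C_0}{\eps}\Big)^n|x-y|^{-3d+\eps}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:key}]
Take $c_d=1/(2C_0)$. Lemma \ref{lm:series} gives \eqref{eq:rep}, and $\|\bT_n\|\leq1$ gives $|\bK^\delta(0)|\leq2\delta^2$.

Let $x\neq0$ and $\tau=\sigma-\E\sigma$. Since $P^\perp\sigma P=\tau P$ and $P\sigma P^\perp=P\tau$,
\[
\bT_1(x)=\E[\tau(x)\tau(0)]\,\bK(x),\qquad
\bT_2(x)=\sum_z\E[\tau(x)\sigma(z)\tau(0)]\,\bK(x-z)\bK(z).
\]
Each expectation vanishes, because one of the centered variables $\tau(x),\tau(0)$ is independent of the other factors. Hence
\[
|\bK^\delta(x)|\leq2\delta\eps^3|x|^{-3d+\eps}\sum_{n\geq3}\Big(\frac{C_0\delta}{\eps}\Big)^n\leq4C_0^3\,\delta^4|x|^{-3d+\eps}.
\]
As $|x|\geq\br{x}/2$, this proves \eqref{eq:main}.

Finally, let $\gamma$ be a multi-index of order at most $2d-1$. Then $|x^\gamma K^\delta_{i,j}(x)|\leq C\br{x}^{-d-1+\eps}$ is summable, so $\partial^\gamma\widehat{K^\delta_{i,j}}$ exists and is continuous. Its values at two points at distance $t\leq1$ differ by at most
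\[
C\sum_x\br{x}^{-d-1+\eps}\min(1,t|x|)\leq\frac{C}{\eps(1-\eps)}\,t^{1-\eps},
\]
as one sees by splitting the sum at $|x|=1/t$.
\end{proof}

\subsection{Reduction to two weighted bounds}

For a bounded function $h:\Z^d\to\R$ and a bounded operator $K$ on $\ell^2$, define
\[
N_h(K):=\sup\big\{\|e^{\psi\circ h}Ke^{-\psi\circ h}\|\ :\ \psi:\R\to\R\text{ is $1$-Lipschitz}\big\}.
\]
The first bound is probabilistic and the second is deterministic.

\begin{lm}[Tripling]\label{lm:triple}
For every bounded $h:\Z^d\to\R$ and every $n\geq1$,
\[
\|e^{3h}\bT_ne^{-3h}\|\leq N_h(\bK)^n.
\]
\end{lm}

\begin{lm}[Power weights]\label{lm:power}
Let $x\neq y$ and $0<\eps<1$. Define the bounded function
\begin{equation}\label{eq:h}
h(z):=\alpha\log\frac{\eta+|z-y|}{\eta+|z-x|},\qquad\text{where }\ \alpha:=\frac d2-\frac\eps6,\quad\eta:=\eps^{1/d}.
\end{equation}
If a scalar or matrix kernel $K$ satisfies \eqref{eq:hyp}, then $N_h(K)\leq CA/\eps$.
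\end{lm}

\begin{proof}[Proof of Proposition \ref{prop:key} assuming Lemmas \ref{lm:triple} and \ref{lm:power}]
Take $h$ from \eqref{eq:h}. Since $\eta^{3d-\eps}=\eps^3\eps^{-\eps/d}\leq2\eps^3$, we have
\begin{equation}\label{eq:gain}
e^{3h(y)-3h(x)}=\Big(\frac{\eta}{\eta+|x-y|}\Big)^{3d-\eps}\leq2\eps^3|x-y|^{-3d+\eps}.
\end{equation}
The $(x,y)$ entry of an operator is bounded by its norm. So the two lemmas and \eqref{eq:K} give $e^{3h(x)-3h(y)}|\bT_n(x-y)|\leq(C_0/\eps)^n$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lm:triple}}\label{sec:triple}

Let $W$ be the operator on $\hi$ that acts on $\ell^2\otimes V_S$ as multiplication by $e^{F_S(z)}$, with $F_S$ from \eqref{eq:F}. Since $|F_S|\leq5\|h\|_\infty$, both $W$ and $W^{-1}$ are bounded. We check three properties.

\medskip
(a) \emph{$WP=PW=e^{3h}P$.} This holds because $F_\emptyset=3h$.

\medskip
(b) \emph{$W$ commutes with $\sigma$.} Both operators act separately at each site, so fix $z$. The space $L^2(\Omega)$ is the orthogonal sum of the spaces $V_S\oplus V_{S\cup\{z\}}$ with $z\notin S$. By \eqref{eq:local}, each of them is invariant under $\sigma(z)$. On each of them $W$ acts at $z$ as a scalar, since $F_S(z)=F_{S\cup\{z\}}(z)$.

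\medskip
(c) \emph{$\|W\bK P^\perp W^{-1}\|\leq N_h(\bK)$.} This operator preserves every summand $\ell^2\otimes V_S$. It vanishes for $S=\emptyset$, and otherwise equals $(e^{F_S}\bK e^{-F_S})\otimes I$. For $S\neq\emptyset$, put $a=\min_Sh$ and $b=\max_Sh$. Then $F_S=\psi\circ h$ with
\[
\psi(t)=2\max(b,t)+2\min(a,t)-t.
\]
This function is continuous and has slopes $1,-1,1$ on $(-\infty,a)$, $(a,b)$, $(b,\infty)$, respectively. So it is $1$-Lipschitz, and each block has norm at most $N_h(\bK)$.

\medskip
By (a) and (b),
\[
e^{3h}\bT_ne^{-3h}=W\bT_nW^{-1}=P\sigma\big(W\bK P^\perp W^{-1}\sigma\big)^nP.
\]
The lemma follows from (c) and $\|\sigma\|\leq1$. \qed

\subsection{Proof of Lemma \ref{lm:power}}

Let $r(z):=\eta+\min(|z-x|,|z-y|)$. For $z\neq z'$, abbreviate $r=r(z)$, $r'=r(z')$ and $s=|z-z'|$. The triangle inequality gives $|r-r'|\leq s$ and
\[
e^{h(z)-h(z')}=\Big(\frac{\eta+|z'-x|}{\eta+|z-x|}\Big)^\alpha\Big(\frac{\eta+|z-y|}{\eta+|z'-y|}\Big)^\alpha\leq\Big(1+\frac sr\Big)^\alpha\Big(1+\frac s{r'}\Big)^\alpha.
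\]
The right side is symmetric in $z,z'$, so it also bounds $e^{|h(z)-h(z')|}$.

Let $g=\psi\circ h$ with $\psi$ $1$-Lipschitz. The operator $e^gKe^{-g}-K$ has the kernel $(e^{g(z)-g(z')}-1)K(z,z')$, which vanishes on the diagonal. Since $|e^t-1|\leq e^{|t|}-1$, it is bounded off the diagonal by $AM(z,z')$, where
\[
M(z,z'):=s^{-d}\Big[\Big(1+\frac sr\Big)^\alpha\Big(1+\frac s{r'}\Big)^\alpha-1\Big].
\]
We have $\|K\|\leq A$. By Schur's test with $p=r^{-d/2}$, it therefore suffices to show that
\begin{equation}\label{eq:schur}
\sum_{z'\neq z}M(z,z')\Big(\frac r{r'}\Big)^{d/2}\leq\frac C\eps\qquad\text{for every }z.
\end{equation}

\emph{Terms with $s\leq r/2$.} Here $r'\geq r/2$, so the bracket in $M$ is at most $(1+2s/r)^d-1\leq Cs/r$. These terms contribute at most
\[
\frac Cr\sum_{w\in\Z^d:\ 0<|w|\leq r/2}|w|^{1-d}\leq C.
\]

\emph{Terms with $s>r/2$.} Here $\max(r,r')\leq3s$, so $M(z,z')\leq Cs^{2\alpha-d}(rr')^{-\alpha}$ and
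\[
M(z,z')\Big(\frac r{r'}\Big)^{d/2}\leq\frac{C}{(r')^d}\Big(\frac{rr'}{s^2}\Big)^{\eps/6}\leq\frac{C}{(r')^d}\min\Big(\frac r{r'},\frac{r'}r\Big)^{\eps/6}.
\]
The two points $z'\in\{x,y\}$ contribute at most $C\eta^{-d}=C/\eps$. Every other point has $2^k\leq r'<2^{k+1}$ for some integer $k\geq0$, and there are at most $C2^{kd}$ such points for each $k$. Together they contribute at most
\[
C\sum_{k\geq0}2^{-\eps|k-\log_2r|/6}\leq\frac C\eps.
\]
This proves \eqref{eq:schur} and the lemma, and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:irr} -- encoding irreducible paths}\label{sec:irr}

We write the indicator of irreducibility as a matrix element of a product like \eqref{eq:Tn}, and then use the same weight.

Let $\mu$ be uniform on three points, so that $L^2(\mu)$ has an orthonormal basis $\varphi_0=1,\varphi_1,\varphi_2$. Put $\chi=\varphi_0+\varphi_2$. Let $B_z$ be the operator on $L^2(\Omega)$ that acts on the factor at $z$ by
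\[
\varphi_0\mapsto\varphi_1+\chi,\qquad\varphi_1\mapsto\varphi_1+\chi,\qquad\chi\mapsto0.
\]
Its matrix in the orthonormal basis is $(1,1,1)^T(1,1,-1)$, so $\|B_z\|=3$. Let $\widetilde V_S$ be the closed span of the basis products with $\{z:k_z=1\}=S$. These spaces again decompose $L^2(\Omega)$ orthogonally, and \eqref{eq:local} holds with $B_z,\widetilde V_S$ in place of $\sigma(z),V_S$. Let $Q$ be the orthogonal projection onto $\bigoplus_{S\neq\emptyset}\widetilde V_S$.

\begin{lm}\label{lm:encode}
The number $\br{1,B_{x_0}QB_{x_1}\cdots QB_{x_n}1}_{L^2(\Omega)}$ equals $1$ if $(x_0,\ldots,x_n)$ is irreducible, and $0$ otherwise.
\end{lm}

\begin{proof}
Apply the operators from right to left, and expand into products in which each site carries $\varphi_0$ (\emph{unvisited}), $\varphi_1$ (\emph{open}) or $\chi$ (\emph{closed}). A visit to a closed site kills the term. Any other visit produces two terms, with the site open in one and closed in the other. A product with an open site is fixed by $Q$ and is orthogonal to $1$. A product with no open site is killed by $Q$ and has inner product $1$ with $1$.

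So the only term that can contribute is the one that closes each visited site exactly at its final visit. Just after $B_{x_{j+1}}$ has acted, its open sites are $\{x_0,\ldots,x_j\}\cap\{x_{j+1},\ldots,x_n\}$. It survives all the factors $Q$ if and only if all these sets are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
The sum over all paths converges absolutely by Young's inequality, since $\br{\cdot}^{-d}\in\ell^p(\Z^d)$ for all $p>1$. Define $B$ on $\ell^2(\Z^d)\otimes L^2(\Omega)$ by $(Bv)(z)=B_zv(z)$, and let $\xi_z=\mathbf 1_{\{z\}}\otimes1$. By Lemma \ref{lm:encode},
\[
T^n_U(x_0,x_n)=\br{\xi_{x_0},B(K^1QB)\cdots(K^nQB)\xi_{x_n}}.
\]
Take $h$ from \eqref{eq:h} with $x=x_0$ and $y=x_n$, and define $W$ as in Section \ref{sec:triple}, using the spaces $\widetilde V_S$. Then $W$ is self-adjoint and $W\xi_z=e^{3h(z)}\xi_z$. The proofs of (b) and (c) show that $W$ commutes with $B$ and that $\|WK^jQW^{-1}\|\leq N_h(K^j)$. By Lemma \ref{lm:power},
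\[
e^{3h(x_0)-3h(x_n)}|T^n_U(x_0,x_n)|\leq3^{n+1}(CA/\eps)^n.
\]
The theorem follows from \eqref{eq:gain} after enlarging $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} M.~Bhagwati and M.~Lemm, \emph{On the Bourgain--Spencer conjecture for annealed Green's functions}, arXiv:2612.20372.

\bibitem{B} J.~Bourgain, \emph{On a homogenization problem}, J. Stat. Phys. \textbf{172} (2018), 314--320.

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CD} J.~G.~Conlon and M.~Dabkowski, \emph{On regularity of averaged Green's functions in homogenization of elliptic PDE}, arXiv:2610.01656.

\bibitem{CN} J.~G.~Conlon and A.~Naddaf, \emph{Green's functions for elliptic and parabolic equations with random coefficients}, New York J. Math. \textbf{6} (2000), 153--225.

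\bibitem{CN2} J.~G.~Conlon and A.~Naddaf, \emph{On homogenization of elliptic equations with random coefficients}, Electron. J. Probab. \textbf{5} (2000), paper no.~9.

\bibitem{DD} T.~Delmotte and J.-D.~Deuschel, \emph{On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model}, Probab. Theory Related Fields \textbf{133} (2005), 358--390.

\bibitem{DGL} M.~Duerinckx, A.~Gloria and M.~Lemm, \emph{A remark on a surprising result by Bourgain in homogenization}, Comm. Partial Differential Equations \textbf{44} (2019), 1345--1357.

\bibitem{DLP} M.~Duerinckx, M.~Lemm and F.~Pagano, \emph{On Bourgain's approach to stochastic homogenization}, arXiv:2406.09909.

\bibitem{H} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{KL} J.~Kim and M.~Lemm, \emph{On the averaged Green's function of an elliptic equation with random coefficients}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1121--1166; arXiv:1804.10260.

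\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Sigal} I.~M.~Sigal, \emph{Homogenization problem}, unpublished note.

\bibitem{Spencer} T.~Spencer, \emph{The decay of the Bethe--Salpeter kernel in $P(\varphi)_2$ quantum field models}, Comm. Math. Phys. \textbf{44} (1975), 143--164.

\bibitem{Stein} E.~M.~Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\end{thebibliography}

\end{document}
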